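# CONNES FUSION FOR LSU(N) WITHOUT DIFFERENTIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

**CONTENTS**

§1. Introduction.

CHAPTER I. LOOP GROUPS AND CONNES FUSION.
§2. Positive energy representations. §3. Local algebras and the fermion field. §4. Connes fusion and its symmetries.

CHAPTER II. THE UPPER BOUND.
§5. Positivity of the energy. §6. Complete reducibility. §7. Multiplicities.

CHAPTER III. THE FUSION RULES.
§8. Braiding and the full turn. §9. Fusion with the vector representation. §10. Fusion with exterior powers. §11. The fusion ring (Verlinde formulas).

References.

---

**1. Introduction.** In [23] Wassermann used Connes' tensor product of bimodules to multiply the positive energy representations of $LSU(N)$ at a fixed level $\ell$, and proved that the product obeys the Verlinde rules. The irreducible representations $H_f$ are indexed by Young diagrams with $f_1-f_N\le\ell$, called permissible. The central rule is
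$$H_{[k]}\boxtimes H_f\cong\bigoplus_{g>_kf}H_g .$$
Here $[k]$ is a column of $k$ boxes, and $g$ runs over the permissible diagrams obtained from $f$ by adding $k$ boxes in different rows.

Wassermann's proof constructs all vector primary fields and derives the Knizhnik–Zamolodchikov equation for their four-point functions. It solves the connection problem for that equation in gamma functions, and deduces braiding relations and a transport formula. We give a proof of the same theorem, stated in full in §11, which needs none of these steps. The only coefficient we compute is a difference of Casimir eigenvalues. No finiteness of index or existence of duals is assumed. The argument runs as follows.

**The upper bound.** The whole loop group and the Möbius group act on a fusion product by explicit formulas. A function bounded in a half-plane cannot decay exponentially along its edge, and this shows that the energy is positive. Thus $H_\square\boxtimes H_f$ is a sum of $H_g$'s. We then insert a single bounded field $H_0\to H_\square$, obtained from a fermion. Schur's lemma shows that each $g$ appears at most once, and only if it is $f$ with one box added.

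**The lower bound.** Suppose that a box can be added, in the fusion, first to row $i$ and then to row $j$. If the opposite order were permissible but absent, the braiding would have an eigenvector. Comparison with a rotation through $2\pi$ shows that the eigenvalue would be wrong, so the two steps can be exchanged. Fusion never gives zero, so there are infinite sequences of steps, and such a sequence must use every row. Repeated exchange brings any permissible step to the front. Hence every permissible step occurs. The same exchange handles the exterior powers.

**Discussion.** Several ideas come from [23]: the definition of fusion, the compression of fermions, the flip giving commutativity, the use of connected paths for exterior powers, and the final ring theory. Uniqueness of a field with given initial term goes back to Tsuchiya and Kanie [22]. No lemma of [23] is assumed. We quote the basic representation theory of loop groups and the general properties of a vacuum net, listed as (P1)–(P4), (N1) and (N2). None of them concerns fusion.

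Toledano Laredo [21] carried Wassermann's method over to $L\mathrm{Spin}(2n)$. Gui [9, 10] and Tener [20] compare Connes fusion with the tensor product of vertex algebra modules, and [18] treats all strongly rational unitary vertex algebras. These comparisons cover many more models, and [9, 10, 18] identify the braided categories, which we do not. They build on the Huang–Lepowsky tensor theory and Huang's rigidity theorem [13], which themselves rest on differential equations for correlation functions.

Sections 4–6 and 8 are short direct proofs of facts known in greater generality. For the operators $L(x)$, $R(y)$ and their continuation round the circle see Gui [9]. For positivity of the energy see Bertozzini–Conti–Longo [1], Weiner [24] and Henriques [12]. For the relation between braiding and rotation see [5], [11] and Marín-Salvador [16]. The exchange lemma is the mechanism behind Young's orthogonal form for Hecke algebras [25], in the style of Okounkov and Vershik [17]. It is related to the reconstruction theorem of Kazhdan and Wenzl [15], and the idea that a braiding can force rigidity appears in Etingof and Penneys [4]. What appears to be new is the multiplicity bound of §7, and the observation that exchange alone turns this bound into an equality.

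## CHAPTER I. LOOP GROUPS AND CONNES FUSION.

**2. Positive energy representations.** Fix $N\ge2$ and $\ell\ge1$. Put $G=SU(N)$, $\mathfrak g=\mathrm{Lie}\,G$, $V=\mathbb C^N$ and $\kappa=N+\ell$. A *signature* is a vector $f\in\mathbb Z^N$ with $f_1\ge\dots\ge f_N$. It is *permissible* if $f_1-f_N\le\ell$. The irreducible $G$-module $V_f$ depends only on $f$ modulo $(1,\dots,1)$, and so will $H_f$.

Write $|f|=\sum f_i$, $[k]=e_1+\dots+e_k$ and $\square=[1]$. Write $g>_kf$ if $g$ is a signature and $g-f$ is a sum of $k$ distinct basis vectors $e_i$. The $V_{[k]}$ generate the representation ring $R(G)$, and Pieri's rule is $V_{[k]}\otimes V_f=\bigoplus_{g>_kf}V_g$.

Let $\mathcal LG$ be the basic central extension of $LG=C^\infty(S^1,G)$. Its representations will be unitary, strongly continuous and of level $\ell$. For an open interval $J$, let $J^c$ be the complementary open interval, and let $\mathcal L_JG$ be the normal subgroup lying over the loops trivial outside $J$. The upper semicircle is $I$, and $\mathcal L^{\pm1}G=\mathcal L_IG\cdot\mathcal L_{I^c}G$.

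Let $\mathcal M$ be the universal cover of the Möbius group, with rotation subgroup $r_t$. A representation $U$ of $\mathcal M$ is *compatible* with one of $\mathcal LG$ if it implements the action of $\mathcal M$ on $\mathcal LG$. We write $U(r_t)=e^{itL_0}$. The following facts are standard [8, 14, 19].

**(P1)** For permissible $f$ there is an irreducible representation $(\pi_f,H_f)$, graded by energy $n\ge0$, with $H_f(0)=V_f$. On the subspace $H_f^0$ of finite energy vectors there are operators $A(n)$, for $A\in\mathfrak g_{\mathbb C}$, which lower the energy by $n$ and satisfy
$$[A(m),B(n)]=[A,B](m+n)+m\ell\,\mathrm{Tr}(AB)\,\delta_{m+n,0},\qquad A(n)^*=A^*(-n).\tag{1}$$
The $A(n)$ with $n<0$ generate $H_f^0$ from $V_f$. If $A\in\mathfrak g$ and $b=\sum b_ne^{-in\theta}$ is smooth and real, the generator $\pi(bA)$ of the one-parameter group $\exp(tbA)$ is the closure of $\sum b_nA(n)$ on $H_f^0$.

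**(P2)** Suppose an inner product space carries operators satisfying (1), and is generated by a finite-dimensional irreducible $G$-module killed by all $A(n)$ with $n>0$. Then it is isometrically isomorphic to some $H_f^0$.

**(P3)** (Sugawara construction.) $H_f$ has a compatible representation of $\mathcal M$, with $L_0=n+\Delta_f/2\kappa$ on $H_f(n)$, where
$$\Delta_f=\sum_i f_i(f_i+N-2i+1)-|f|^2/N .\tag{2}$$
This representation fixes the vacuum vector $\Omega\in H_0(0)$.

**(P4)** Let $\mathcal F$ be the positive energy Fock space of the fermions $a(F)$, $F\in L^2(S^1,V\otimes\mathbb C^\ell)$. It carries a representation $\pi$ of $\mathcal LG$ with $\pi(\gamma)a(F)\pi(\gamma)^*=a(\gamma F)$, and contains every $H_f$. The Fock vacuum $\Omega$ generates $H_0$. Embed $V$ as $V\otimes e_1$. Then the vectors $a(v)\Omega$, with $v\in V$ constant, generate a copy of $H_\square$.

Call a representation *finite* if it is a finite direct sum of $H_f$'s. Its compatible action of $\mathcal M$ is unique and commutes with intertwiners. Indeed, another action would differ from the one in (P3) by a finite-dimensional unitary representation of $\mathcal M$, and these are trivial. Every positive energy representation is a direct sum of $H_f$'s and fusion is additive, so it is enough to consider finite representations.

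**Density lemma.** *(a) The centre and the elements $\exp(bA)$, with $b$ a trigonometric polynomial, generate a dense subgroup of $\mathcal LG$. If some intervals $K$ cover $S^1$, the subgroups $\mathcal L_KG$ generate $\mathcal LG$.*

*(b) On any direct sum of $H_f$'s, $\pi(\mathcal L^{\pm1}G)$ is strongly dense in $\pi(\mathcal LG)$. So the two groups have the same intertwiners between such sums.*

**Proof.** (a) Let $(A_i)$ be a basis of $\mathfrak g$. Any loop near $1$ has the form $\prod\exp(b_iA_i)$, and $LG$ is connected. So the centre and the $\exp(bA)$ generate $\mathcal LG$. Now approximate $b$, or split it by a partition of unity.

(b) (This argument is due to Jones and Wassermann; see [21].) Let $\xi$ have a definite energy and let $A\in\mathfrak g$. The vectors $A(n)\xi$ are orthogonal and vanish for large $n$. By (1),
$$\|A(-n)\xi\|^2=\|A(n)\xi\|^2-n\ell\,\mathrm{Tr}(A^2)\|\xi\|^2 .$$
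Hence $\|\pi(bA)\xi\|\le C\|b\|_{H^{1/2}}$. No non-zero distribution supported in $\{\pm1\}$ lies in $H^{-1/2}$. So $b$ is an $H^{1/2}$-limit of smooth real functions $b^{(k)}$ vanishing near $\pm1$. Then $\pi(b^{(k)}A)\to\pi(bA)$ on a core, and the exponentials converge strongly. ∎

**3. Local algebras and the fermion field.** The algebras $M(J)=\pi_0(\mathcal L_JG)''$ form a Möbius covariant local net [6]. We use two general theorems about nets.

**(N1)** $\Omega$ is cyclic for $M(J)$, Haag duality $M(J)'=M(J^c)$ holds, and $M(J)$ is a type III factor [2, 6, 11].

**(N2)** (Reeh–Schlieder theorem for fermions [3].) $\Omega$ is cyclic in $\mathcal F$ for the $*$-algebra generated by the $a(F)$ with $F$ supported in any given interval.

**Lemma (local equivalence).** *All non-zero finite representations are unitarily equivalent on $\mathcal L_JG$.*

**Proof.** The algebra $\pi(\mathcal L_JG)''$ on $\mathcal F$ commutes with the fermions supported in $J^c$, so $\Omega$ separates it by (N2). Restriction to $H_0$ therefore maps it isomorphically onto the type III factor $M(J)$. Hence all non-zero projections in its commutant on $\mathcal F\otimes\mathbb C^n$ are equivalent. ∎

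Thus for finite $Y$ the representation $\pi_Y$ extends normally to each $M(J)$. These extensions are consistent under inclusion of intervals and covariant under $\mathcal LG$ and $\mathcal M$, as one checks on generators. For finite $X\neq0$ put
$$\mathcal X(J)=\mathrm{Hom}_{\mathcal L_{J^c}G}(H_0,X),$$
and define $\mathcal Y(J)$ from $Y$ in the same way. This space contains a unitary. By Haag duality $x_2^*x_1\in M(J)$ for $x_1,x_2\in\mathcal X(J)$. For $\gamma\in\mathcal LG$ and $\varphi\in\mathcal M$ set
$$\gamma\cdot x=\pi_X(\gamma)\,x\,\pi_0(\gamma)^*,\qquad \varphi\cdot x=U_X(\varphi)\,x\,U_0(\varphi)^* .$$
Then $\varphi\cdot x\in\mathcal X(\varphi J)$. Also $\gamma\cdot x\in\mathcal X(J)$ for *every* $\gamma$, because $\mathcal L_{J^c}G$ is normal.

For $F\in L^2(I,V)$ let $\phi(F):H_0\to H_\square$ be the compression of $a(F)$. By (P4) and the anticommutation relations,
$$\|\phi(F)\|\le\|F\|_2,\qquad\gamma\cdot\phi(F)=\phi(\gamma F),\qquad(\phi(F)\Omega,a(v)\Omega)=(F,v)_{L^2}\quad(v\in V).$$
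In particular $\phi(F)$ intertwines $\mathcal L_{I^c}G$.

**Lemma (independence).** *If $k_1,\dots,k_m\in L^2(I)$ are linearly independent, the vectors*
$$(\phi(k_1F)\xi,\dots,\phi(k_mF)\xi),\qquad F\in L^\infty(I,V),\ \xi\in H_0,$$
*span a dense subspace of $H_\square\otimes\mathbb C^m$.*

**Proof.** Their closed span is $\mathcal LG$-invariant. If it is proper, Schur's lemma gives a non-trivial linear combination $k$ of the $k_i$ with $\phi(kF)=0$ for all $F$. Then $(kF,v)_{L^2}=0$ for all $F$ and $v$, so $k=0$. ∎

**4. Connes fusion and its symmetries.** Let $X$ and $Y$ be finite. As in [23], $X\boxtimes Y$ is the completion of $\mathcal X(I)\otimes\mathcal Y(I^c)$ for the form
$$\langle x_1\otimes y_1,x_2\otimes y_2\rangle=(x_2^*x_1y_2^*y_1\Omega,\Omega)=(\pi_Y(x_2^*x_1)y_1\Omega,y_2\Omega).\tag{3}$$
The group $\mathcal L_IG$ acts on it through $x\mapsto\pi_X(\gamma)x$, and $\mathcal L_{I^c}G$ through $y\mapsto\pi_Y(\gamma)y$.

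If $u\in\mathcal X(I)$ is unitary, the map $x\otimes y\mapsto\pi_Y(u^*x)y\Omega$ preserves the form and has dense range in $Y$. So the form is positive. By this remark and its mirror image, there are bounded operators $L(x):Y\to X\boxtimes Y$ and $R(y):X\to X\boxtimes Y$ with
$$L(x)y\Omega=x\otimes y=R(y)x\Omega .$$
The operator $L(u)$ is unitary whenever $u$ is. For $a\in M(I)$ we have
$$L(x_2)^*L(x_1)=\pi_Y(x_2^*x_1),\qquad L(xa)=L(x)\pi_Y(a),\qquad L(x)y=R(y)x .\tag{4}$$
The last identity is checked on the vectors $a\Omega$. Intertwiners act by $(S\boxtimes T)L(x)=L(Sx)T$. We identify $X\boxtimes H_0$ with $X$ by $L(x)=x$, and $H_0\boxtimes Y$ with $Y$ by $L(x)=\pi_Y(x)$.

**Lemma (symmetries).** *(a) The action of $\mathcal L^{\pm1}G$ on $X\boxtimes Y$ extends to $\mathcal LG$ by*
$$\pi(\gamma)L(x)=L(\gamma\cdot x)\pi_Y(\gamma).\tag{5}$$

*(b) There is a compatible representation $U$ of $\mathcal M$ on $X\boxtimes Y$ with the following property. If $\varphi_t$ is a one-parameter subgroup, and the intervals $\varphi_tJ$ for $0\le t\le T$ lie in a compact subset of $I$, then*
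$$U(\varphi_T)L(x)=L(\varphi_T\cdot x)U_Y(\varphi_T)\qquad(x\in\mathcal X(J)).\tag{6}$$

**Proof.** (a) By (4) and the covariance of $\pi_Y$, formula (5) preserves inner products. It is multiplicative in $\gamma$, and its matrix coefficients are continuous. For $\gamma\in\mathcal L_IG$ the right side is $L(\pi_X(\gamma)x)$ by (4). For $\gamma\in\mathcal L_{I^c}G$ we have $\gamma\cdot x=x$. So (5) extends the given action.

(b) If $J$ and $\varphi J$ lie in $I$, then $U^J(\varphi)L(x)=L(\varphi\cdot x)U_Y(\varphi)$, for $x\in\mathcal X(J)$, defines a unitary for the same reason. It is unchanged when $J$ is shrunk, and $U^{\varphi J}(\psi)U^J(\varphi)=U^J(\psi\varphi)$. Any two relatively compact subintervals of $I$ lie in a third. So these unitaries define one continuous local representation near the identity, compatible with (5). It extends to $\mathcal M$ because $\mathcal M$ is simply connected. Formula (6) follows by subdividing $[0,T]$. ∎

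**Lemma (associativity and commutativity).** *(a) If $X\boxtimes Y$ and $Y\boxtimes Z$ are finite, there is a unitary intertwiner $(X\boxtimes Y)\boxtimes Z\to X\boxtimes(Y\boxtimes Z)$ carrying $L(L(x)y)$ to $L(x)L(y)$, for $x\in\mathcal X(I)$ and $y\in\mathcal Y(I)$.*

*(b) If $X\boxtimes Y$ and $Y\boxtimes X$ are finite, they are equivalent.*

**Proof.** (a) For $a\in M(I)$ we have $\pi_{Y\boxtimes Z}(a)L(y)=L(\pi_Y(a)y)$, by (5) and normality. So by (4) both families of operators have the inner products $\pi_Z(y_2^*\pi_Y(x_2^*x_1)y_1)$. Both families contain unitaries, and (5) gives equivariance.

(b) The map $x\otimes y\mapsto U(r_{-\pi})\big[(r_\pi\cdot y)\otimes(r_\pi\cdot x)\big]$ is unitary by (3) and intertwines $\mathcal L^{\pm1}G$. Apply the density lemma. ∎

## CHAPTER II. THE UPPER BOUND.

**5. Positivity of the energy.** Let $\tau_t$ be a parabolic subgroup of $\mathcal M$ which fixes an endpoint of $I$ and moves the other points in the same direction as $r_t$. Choose the endpoint so that $\tau_tI\subset I$ for $t\ge0$. In a unitary representation of $\mathcal M$ write $U(\tau_t)=e^{itP}$. Then $P\ge0$ if and only if $L_0\ge0$. Indeed, in the Lie algebra $P$ is a limit of positive multiples of conjugates of $L_0$, and $L_0$ is a sum of two conjugates of $P$.

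**Proposition.** *$L_0\ge0$ on $X\boxtimes Y$.*

**Proof.** Let $\varepsilon>0$ and let $Q$ be the spectral projection of $P$ for $(-\infty,-\varepsilon]$. Take a unitary $u\in\mathcal X(J)$, where $\overline J\subset I$, and take $y\in\mathcal Y(I^c)$. For $t\ge0$ we can write $Q[(\tau_t\cdot u)\otimes y]$ in two ways, the second by (6):
$$QR(y)\,e^{itP_X}u\Omega=Qe^{itP}L(u)\,e^{-itP_Y}y\Omega .$$

Since $P_X\ge0$, the left side extends to a bounded holomorphic function on the upper half-plane. Since $P_Y\ge0$ and $QP\le-\varepsilon Q$, the right side extends holomorphically to the lower half-plane, with norm at most $Ce^{-\varepsilon|\mathrm{Im}\,t|}$. Both extensions are continuous up to the real axis. By Morera's theorem they join to a bounded holomorphic function $E$ on $\mathrm{Re}\,t>0$, continuous on the closure, with $\|E(-is)\|\le Ce^{-\varepsilon s}$ for $s\ge0$.

A non-zero scalar function $e$ which is bounded and holomorphic on this half-plane has $\int\log|e(is)|\,(1+s^2)^{-1}ds>-\infty$. Hence $E=0$, and in particular $Q(u\otimes y)=0$. The vectors $u\otimes y$ are dense, so $Q=0$. ∎

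**6. Complete reducibility.** For the rest of this chapter let $Z=H_\square\boxtimes H_f$. For $F\in L^2(I,V)$ put $\Phi(F)=L(\phi(F)):H_f\to Z$. Then $\|\Phi(F)\|\le\|F\|_2$ and
$$\pi(\gamma)\Phi(F)=\Phi(\gamma F)\pi_f(\gamma),\qquad\Phi(F)y=R(y)\phi(F).\tag{7}$$
By the second identity and the independence lemma with $m=1$, the ranges of the $\Phi(F)$ span a dense subspace of $Z$.

**Proposition.** *$Z$ is a direct sum of $H_g$'s.*

**Proof.** Let $D$ be the integer part of $L_0$, with spectral projections $p_n$. By §5, $p_n=0$ for $n<0$. The difference $L_0-D$ is a function of $U(r_{2\pi})$, which commutes with $\mathcal LG$. So $e^{itD}$ also implements the rotations.

Let $\mathcal D$ be the dense subspace spanned by the $\Phi(F)\eta$ with $\eta\in H_f^0$. Differentiating (7) shows that $\mathcal D$ lies in the domain of each generator $\pi(bA)$, for $b$ a trigonometric polynomial, and that
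$$A(m)\Phi(F)\eta=\Phi(e^{-im\theta}AF)\eta+\Phi(F)A(m)\eta .$$
Thus (1) holds on $\mathcal D$, and $\mathcal D$ is a sum of finite-dimensional $G$-modules. The generators are closed and rotation covariant, and $p_n=\frac1{2\pi}\int_0^{2\pi}e^{-int}e^{itD}dt$. Hence $p_n\mathcal D$ also lies in their domains, with $A(m)p_n=p_{n-m}A(m)$ on $\mathcal D$.

Let $q$ be the projection onto the orthogonal complement of all copies of the $H_g$'s in $Z$. It commutes with $\mathcal LG$ and with $e^{itD}$. Suppose $q\ne0$, and take the least $n$ with $qp_n\ne0$. Then $qp_n\mathcal D$ is killed by the $A(m)$ with $m>0$, and contains an irreducible $G$-module. By (P2) we obtain an isometry $H_g^0\to qZ$ commuting with the $A(m)$.

Since $H_g^0$ is a core, this isometry intertwines the closed generators, and so the groups $\exp(tbA)$. By the density lemma it intertwines $\mathcal LG$. This contradicts the definition of $q$. ∎

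**7. Multiplicities.** By a *field* we mean a bounded linear map $\Psi:L^\infty(I,V)\to B(H_f,H_g)$ with $\pi_g(\gamma)\Psi(F)=\Psi(\gamma F)\pi_f(\gamma)$. Its *initial term* is its compression to the lowest energy spaces $V_f$ and $V_g$.

**Lemma.** *A field with zero initial term is zero.*

**Proof.** For finite energy vectors $\eta,\zeta$, differentiation gives
$$(\Psi(F)A(n)\eta,\zeta)=(\Psi(F)\eta,A^*(-n)\zeta)-(\Psi(e^{-in\theta}AF)\eta,\zeta).$$
First take $\zeta\in V_g$ and $n<0$, so that $A^*(-n)\zeta=0$. Induction on the energy of $\eta$ gives $(\Psi(F)\eta,\zeta)=0$ for all $F$ and $\eta$. Then take $n>0$ and induct on the energy of $\zeta$. ∎

**Theorem (upper bound).** *$H_\square\boxtimes H_f\le\bigoplus H_{f+e_i}$, summed over those $i$ for which $f+e_i$ is a permissible signature.*

**Proof.** Let $T\in\mathrm{Hom}_{\mathcal LG}(Z,H_g)$. Then $T\Phi$ is a field, and it determines $T$. For $b\in L^2(I)$, compressing $v\otimes\eta\mapsto T\Phi(bv)\eta$ gives an element of $\mathrm{Hom}_G(V\otimes V_f,V_g)$. If this space is zero, the lemma gives $T=0$.

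Otherwise $g=f+e_i$ up to a shift, and the space is spanned by one map $S$. The compression is then $(\int_Ik_Tb)\,S$ for some $k_T\in L^2(I)$. The map $T\mapsto k_T$ is linear, and it is injective by the lemma.

Suppose that $T_1,T_2$ are linearly independent. Then so are $k_1=k_{T_1}$ and $k_2=k_{T_2}$. The fields $F\mapsto T_1\Phi(k_2F)$ and $F\mapsto T_2\Phi(k_1F)$ have the same initial term, namely $bv\mapsto(\int_I k_1k_2b)\,S(v\otimes\cdot)$. So they are equal. By (7), for all $y$, $F$ and $\xi$,
$$T_1R(y)\,\phi(k_2F)\xi=T_2R(y)\,\phi(k_1F)\xi .$$
By the independence lemma the pairs $(\phi(k_2F)\xi,\phi(k_1F)\xi)$ span a dense subspace of $H_\square\oplus H_\square$. Hence $T_1R(y)=0$ for all $y$, so $T_1=0$, a contradiction. All multiplicities are therefore at most one, and §6 completes the proof. ∎

## CHAPTER III. THE FUSION RULES.

**8. Braiding and the full turn.** From now on $X=H_\square$. If $Y$ is finite, then so is $X\boxtimes Y$ by §7. Its action of $\mathcal M$ is therefore the one in (P3). Define $X^k=X\boxtimes X^{k-1}$, with $X^0=H_0$. By associativity we may identify $X^k\boxtimes Y$ with $X\boxtimes(X\boxtimes\cdots(X\boxtimes Y))$, through
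$$L\big(L(x_k)\cdots L(x_2)x_1\big)=L(x_k)\cdots L(x_1).$$

Let $\theta_Y=U_Y(r_{2\pi})$. On $H_f$ this is the scalar $e^{\pi i\Delta_f/\kappa}$. Put $m_Y=\theta_{X\boxtimes Y}(1\boxtimes\theta_Y^{-1})$. On $X^2\boxtimes Y$ we then have two unitaries, $m_1=1\boxtimes m_Y$ and $m_2=m_{X\boxtimes Y}$.

**Braiding lemma.** *There are unitary intertwiners $\sigma=\sigma_Y$ of $X^2\boxtimes Y$, natural in $Y$, such that:*

*(a) $m_2=\sigma m_1\sigma$.*

*(b) Let $\sigma_r$ denote the action of $\sigma$ on the $r$th and $(r+1)$th copies of $X$, counted from the right. Then $\sigma_r$ on $X^k\boxtimes Y$ equals $\sigma_r\boxtimes1$, where the latter $\sigma_r$ acts on $X^k$.*

**Proof.** Let $J$ be the arc of length $\pi/4$ in the middle of $I$, and let $u\in\mathcal X(J)$ be unitary. Put $J_t=r_tJ$ and $u_t=r_t\cdot u$. For every finite $Y$ define unitaries
$$\Lambda(t)=U(r_t)L(u)U(r_{-t}):Y\to X\boxtimes Y .$$
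They are natural in $Y$, and $\Lambda(t)$ intertwines $\mathcal L_{J_t^c}G$ by (5). By (6), $\Lambda(t)=L(u_t)$ for $|t|\le\pi/4$. So for small $\delta$ we have $\Lambda(\delta)=\Lambda(0)\pi_Y(u^*u_\delta)$. Rotating this gives
$$\Lambda(t+\delta)=\Lambda(t)\,\pi_Y(a),\qquad a=u_t^*u_{t+\delta}\in M(J_t\cup J_{t+\delta}).\tag{8}$$

In the strip $\pi/4<t-s<7\pi/4$ the arcs $J_s$ and $J_t$ have disjoint closures. Define a unitary $\sigma$ there by
$$\Lambda(t)\Lambda(s)=\sigma\,\Lambda(s)\Lambda(t).\tag{9}$$
Replace $t$ by $t+\delta$. Since $\Lambda(s)$ intertwines the element $a$ in (8), both products are multiplied on the right by $\pi_Y(a)$. The same applies to a small change of $s$. So $\sigma$ is constant on the strip. It commutes with $\mathcal L_KG$ whenever $K$ misses $J_s$ and $J_t$. This can be arranged for any short arc $K$, so $\sigma$ commutes with $\mathcal LG$.

(a) By definition $\Lambda(2\pi)=m_Y\Lambda(0)$. Apply (9) at $(s,t)=(\pi,2\pi)$ and then at $(0,\pi)$:
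$$m_2\Lambda(0)\Lambda(\pi)=\Lambda(2\pi)\Lambda(\pi)=\sigma\Lambda(\pi)\Lambda(2\pi)=\sigma m_1\Lambda(\pi)\Lambda(0)=\sigma m_1\sigma\Lambda(0)\Lambda(\pi).$$

(b) Take $(s,t)=(-\pi/4,\pi/4)$ in (9). It shows that $\sigma_r$ is the operator which interchanges $x_{r+1}=u_s$ and $x_r=u_t$ in $L(x_k)\cdots L(x_1)$. This description is the same for $Y$ as for $H_0$. ∎

**9. Fusion with the vector representation.** Put $c_i(f)=f_i-i$ and $c_0(f)=c_N(f)+\kappa$. A vector $f\in\mathbb Z^N$ is a permissible signature exactly when
$$c_0>c_1>\dots>c_N .$$
In that case $c_1,\dots,c_N$ are distinct modulo $\kappa$. Call row $i$ *free* at $f$ if $f+e_i$ is also permissible, that is, if $c_i+1<c_{i-1}$. A free row stays free when boxes are added to other rows.

A *step* is a move $f\to f+e_i$ in a free row, and a *path* is a sequence of steps. A step *occurs* if $H_{f+e_i}\le X\boxtimes H_f$, and a path occurs if all its steps do. Choose an isometric intertwiner for each step that occurs. Let $|h|=|f|+k$. By §7, composing these intertwiners gives an orthonormal basis $[p]$ of $\mathrm{Hom}(H_h,X^k\boxtimes H_f)$, indexed by the occurring paths $p$ from $f$ to $h$.

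For $d\in\mathbb Z$ put
$$\omega(d)=\exp\big(2\pi\sqrt{-1}\,(d-1/N)/\kappa\big).$$
Then $\omega(d)=\omega(d')$ if and only if $d\equiv d'$ modulo $\kappa$. Since $\kappa\ge3$, we have $\omega(1)\ne\omega(-1)$.

**Exchange lemma.** *Let $p$ be an occurring path $f\to g\to h$ which uses row $i$ and then row $j$. Put $d=c_j(g)-c_i(f)$.*

*(a) If $\sigma[p]=s[p]$, then $s^2=\omega(d)$.*

*(b) If $j\ne i$ and row $j$ is free at $f$, then $[p]$ is not an eigenvector of $\sigma$, and the path $f\to f+e_j\to h$ occurs.*

**Proof.** (a) The vector $[p]$ is an eigenvector of $m_1$ and of $m_2$. The second eigenvalue divided by the first is
$$\exp\big(\pi\sqrt{-1}\,(\Delta_h-2\Delta_g+\Delta_f)/\kappa\big).$$
By (2), $\Delta_{f+e_i}-\Delta_f=2c_i(f)-2|f|/N+\text{const}$. So the ratio is $\omega(d)$. Now use $m_2=\sigma m_1\sigma$.

(b) Consider first the two-step paths starting at $0$. There are at most two, with different endpoints and with $d=1$ or $d=-1$. By (a), every eigenvalue of $\sigma^2$ on $X^2$ is $\omega(1)$ or $\omega(-1)$. By part (b) of the braiding lemma, the same holds on $X^2\boxtimes H_f$.

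Now $f+e_i$ and $f+e_j$ are both permissible. So at $f$ we have $c_i+1\not\equiv c_j$ and $c_j+1\not\equiv c_i$ modulo $\kappa$. Thus $d=c_j-c_i\not\equiv\pm1$, and by (a) $[p]$ is not an eigenvector. Hence $\mathrm{Hom}(H_h,X^2\boxtimes H_f)$ is not spanned by $[p]$. The only other path from $f$ to $h$ passes through $f+e_j$. ∎

**Corollary.** *Suppose that an occurring path from $f$ uses row $j$, and that row $j$ is free at $f$. Then exchanges of adjacent steps bring the first use of row $j$ to the front, and all the paths met on the way occur.*

**Proof.** Row $j$ stays free until its first use, so (b) applies repeatedly. ∎

**Theorem.** *Every step occurs. Thus $H_\square\boxtimes H_f\cong\bigoplus_{g>_1f}H_g$, summed over permissible $g$.*

**Proof.** Let row $j$ be free at $f$. Since $L(u)$ is unitary, $X\boxtimes H_g$ is never zero. So there is an infinite occurring path starting at $f$. Along this path any two rows differ by at most $\ell$, so it uses row $j$. By the corollary, $f\to f+e_j$ occurs. ∎

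We shall need one particular path. Let $f$ and $h$ be permissible, with $h_j\ge f_j$ for all $j$ and $h_i=f_i$ for some $i$. The *straight path* raises the rows $i+1,\dots,N,1,\dots,i-1$ in that order, each all the way to its final value. It is a path: while row $j$ is being raised, the cyclically preceding row already has its final value, so $c_j+1\le c_j(h)<c_{j-1}(h)=c_{j-1}$.

**Corollary (closure under fusion).** *Each $H_f$ lies in some $X^n$, and the fusion of two finite representations is finite. The free abelian group $\mathcal R$ on the $H_f$'s is therefore a commutative ring with identity $H_0$.*

**Proof.** Normalise $f_N=0$ and use the straight path from $0$ to $f$. Then $H_f\boxtimes Y\le X^n\boxtimes Y$, which is finite. The ring axioms follow from §4. ∎

**10. Fusion with exterior powers.** Let $1\le k<N$.

**Proposition.** *$H_{[k]}\boxtimes H_f\le\bigoplus_{h>_kf}H_h$, summed over permissible $h$.*

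**Proof.** There is just one path from $0$ to $[k]$, and it gives an isometry $w:H_{[k]}\to X^k$. Each pair of consecutive steps has $d=-1$. So $\sigma_rw=s_rw$ with $s_r^2=\omega(-1)$.

Let $|h|=|f|+k$. By the braiding lemma, $w\boxtimes1$ embeds $\mathrm{Hom}(H_h,H_{[k]}\boxtimes H_f)$ in
$$W=\{v\in\mathrm{Hom}(H_h,X^k\boxtimes H_f):\ \sigma_rv=s_rv\text{ for all }r\}.$$
Write $v\in W$ as $\sum v_p[p]$. By naturality, $\sigma_r$ changes only the $r$th intermediate signature of a path, and acts there as in the exchange lemma.

Suppose that distinct paths $p$ and $p'$ differ by exchanging steps $r$ and $r+1$. Then $v_p[p]+v_{p'}[p']$ is zero or an eigenvector of $\sigma_r$, while neither $[p]$ nor $[p']$ is an eigenvector. So $v_p=0$ if and only if $v_{p'}=0$.

Any two paths from $f$ to $h$ are connected by exchanges. To see this, bring the first row used by one path to the front of the other, and use induction on the length. Consequently $v=0$ as soon as one coordinate $v_p$ vanishes. Hence $\dim W\le1$.

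If $W\ne0$, there is a path from $f$ to $h$, so $h_j\ge f_j$ for all $j$. Since $k<N$, some row is unchanged, and there is a straight path $p$. Suppose that some $h_j-f_j\ge2$. Then $p$ has two consecutive steps $r,r+1$ in the same row. So $[p]$ is an eigenvector of $\sigma_r$, and the square of its eigenvalue is $\omega(1)\ne s_r^2$. As $\sigma_r$ is unitary, $v_p=0$ for all $v\in W$, and so $W=0$. This contradiction shows that $h>_kf$. ∎

**11. The fusion ring (Verlinde formulas).** Let $\rho=(N-1,\dots,1,0)$. The affine Weyl group $\widehat W$ is generated by $S_N$ and the translations by $\kappa n$, where $n\in\mathbb Z^N$ and $\sum n_i=0$. Its sign character is written $\det$.

For permissible $h$, let $\bar h$ be the mean of the entries of $h+\rho$, and put
$$t_h=\mathrm{diag}\Big(\exp\big(2\pi\sqrt{-1}\,(h_j+\rho_j-\bar h)/\kappa\big)\Big)\in G .$$
Let $\mathcal T$ be the set of these elements. Let $\chi_f$ be the character of $V_f$ restricted to $\mathcal T$, and let $\mathcal S\subset\mathbb C^{\mathcal T}$ be the image of $R(G)$ under restriction of characters. The next lemma is classical (cf. [7], [14], [23]).

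**Lemma.** *(a) If $w(h+\rho)=h^\circ+\rho$, with $w\in\widehat W$ and $h^\circ$ permissible, then $\chi_h=\det(w)\chi_{h^\circ}$. If there is no such $w$, then $\chi_h=0$. In particular $\chi_h=0$ when $h_1-h_N=\ell+1$.*

*(b) The $\chi_f$ with $f$ permissible form a $\mathbb Z$-basis of $\mathcal S$, and $\mathcal S$ spans $\mathbb C^{\mathcal T}$. For permissible $f$ we have $\chi_{[k]}\chi_f=\sum_{g>_kf}\chi_g$, summed over permissible $g$.*

*(c) The kernel of $R(G)\to\mathcal S$ is the ideal generated by the $V_h$ with $h_1-h_N=\ell+1$.*

**Proof.** (a) The entries $z_i$ of an element of $\mathcal T$ are distinct and have the same $\kappa$th power. So in Weyl's formula
$$\chi_h=\det(z_i^{h_j+\rho_j})/\det(z_i^{\rho_j})$$
the denominator is non-zero and the numerator is alternating under $\widehat W$. The numerator vanishes if two entries of $h+\rho$ agree modulo $\kappa$. Otherwise a unique $w$ carries $h+\rho$ into the open alcove $\{x_1>\dots>x_N>x_1-\kappa\}$.

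(b) By (a), the permissible $\chi_f$ span $\mathcal S$. The $t_h$ are exponentials of distinct points of the fundamental alcove of $G$, so no two are conjugate. Hence the characters span $\mathbb C^{\mathcal T}$. This space has dimension equal to the number of permissible $f$ modulo shifts, so the $\chi_f$ are independent. If $g>_kf$ then $g_1-g_N\le\ell+1$, so the product rule follows from Pieri's rule and (a).

(c) The ideal lies in the kernel. Modulo the ideal, the span of the permissible $V_f$ contains $1$ and is stable under the generators $V_{[k]}$, so it is the whole quotient. Now use the independence in (b). ∎

**Theorem (Wassermann).** *(1) The action of $\mathcal L^{\pm1}G$ on $H_f\boxtimes H_g$ extends to a positive energy representation of $\mathcal LG$ in exactly one way, and this representation is finite. The $H_f$ remain irreducible and inequivalent on $\mathcal L^{\pm1}G$.*

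*(2) $H_{[k]}\boxtimes H_f\cong\bigoplus_{g>_kf}H_g$ for $1\le k\le N$, summed over permissible $g$.*

*(3) The map $\mathrm{ch}:H_f\mapsto\chi_f$ is a ring isomorphism $\mathcal R\to\mathcal S$. The characters of $\mathcal R$ are the maps $H_f\mapsto\chi_f(t)$, for $t\in\mathcal T$.*

*(4) (Verlinde formulas.) If $V_f\otimes V_g=\bigoplus N_{fg}^hV_h$, then in $\mathcal R$*
$$H_f\boxtimes H_g=\sum_h N_{fg}^h\det(w_h)\,H_{h^\circ}.$$
*The sum is over those $h$ for which some $w_h\in\widehat W$ makes $h^\circ=w_h(h+\rho)-\rho$ permissible.*

*(5) Put $f'_i=-f_{N+1-i}$. Then $H_0$ appears in $H_f\boxtimes H_g$ only when $H_g=H_{f'}$, and then exactly once. For the involution $H_f\mapsto H_{f'}$, the map $\mathrm{ch}$ is a $*$-isomorphism.*

*(6) The assignment $V_f\mapsto H_f$, for permissible $f$, extends to a $*$-homomorphism of $R(G)$ onto $\mathcal R$. Its kernel is generated by the $V_h$ with $h_1-h_N=\ell+1$.*

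**Proof.** (1) The extension is (5) of §4, and it is finite by §9. The other assertions follow from part (b) of the density lemma.

(2) The case $k=N$ is trivial, since $H_{[N]}=H_0$. For $k<N$ let $E_k$ be the additive map on $\mathcal R$ sending $H_f$ to the right side of (2). By the lemma, $\mathrm{ch}$ is an additive bijection which turns $E_k$ into multiplication by $\chi_{[k]}$. So the $E_k$ commute. By §9, $E_1$ is fusion with $X$.

Let $B$ be $E_k$ minus fusion with $H_{[k]}$. It commutes with $E_1$ and kills $H_0$, so it kills every $X^n$. By §10 its matrix has non-negative entries. Since every $H_f$ appears in some $X^n$, we get $B=0$.

(3) The elements $a\in\mathcal R$ with $\mathrm{ch}(ab)=\mathrm{ch}(a)\,\mathrm{ch}(b)$ for all $b$ form a subring. By (2) it contains the $H_{[k]}$. Its image is then a subring containing the generators of $\mathcal S$, so it is all of $\mathcal R$. The description of the characters follows because $\mathcal S\otimes\mathbb C=\mathbb C^{\mathcal T}$.

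(4) This follows from (3) and part (a) of the lemma.

(5) We have $\chi_{f'}=\overline{\chi_f}$. Give $\mathbb C^{\mathcal T}$ the inner product for which the permissible $\chi_f$ are orthonormal. Since $g>_kf$ if and only if $f+[N]>_{N-k}g$, the adjoint of multiplication by $\chi_{[k]}$ is multiplication by $\chi_{[N-k]}=\overline{\chi_{[k]}}$. The $\chi_{[k]}$ generate, so for every $\chi\in\mathcal S$ the adjoint of multiplication by $\chi$ is multiplication by $\overline\chi$. The multiplicity of $H_0$ is therefore $(\chi_f\chi_g,\chi_0)=(\chi_g,\chi_{f'})$.

(6) This follows from (3), (5) and part (c) of the lemma. ∎
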